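# The Schur–Horn theorem for positive trace-class operators by one rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Arveson–Kadison description of the diagonals of positive trace-class operators. We minimize a weighted sum of diagonal entries over a compact set of contractions, and a single plane rotation shows that the minimizer has the prescribed diagonal. The proof uses no induction, no finite-dimensional Schur–Horn theorem and no lemma on majorization. A short supplement gives the Kaftal–Weiss extension to all positive compact operators.

## 1. The theorem and its known proofs

Let $H$ be a separable infinite-dimensional Hilbert space and $\mathcal A\subseteq\mathcal B(H)$ a discrete maximal abelian von Neumann algebra. Thus $\mathcal A$ consists of the operators that are diagonal in some fixed orthonormal basis. The trace-preserving conditional expectation $E:\mathcal B(H)\to\mathcal A$ takes an operator to its diagonal part.

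The *eigenvalue list* of a positive compact operator is the nonincreasing sequence of its positive eigenvalues, repeated according to multiplicity and followed by zeros if the rank is finite. Let $\mathcal O_\lambda$ be the set of positive compact operators on $H$ with eigenvalue list $\lambda$. Write $p\prec_w\lambda$ if
$$p_1+\dots+p_n\le\lambda_1+\dots+\lambda_n\qquad\text{for all }n\ge1 .$$

The main theorem of Arveson and Kadison is the following.

**Theorem 1** ([AK, Theorem 4.1]). *Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be summable. Then $E(\mathcal O_\lambda)$ consists exactly of the positive trace-class operators $B\in\mathcal A$ whose eigenvalue list $p$ satisfies $p\prec_w\lambda$ and $\sum_kp_k=\sum_k\lambda_k$.*

They deduce it from a statement about compact operators, which we also prove in full.

**Theorem 2** ([AK, Theorem 4.2]). *Let $A\in\mathcal B(H)$ and $B\in\mathcal A$ be positive compact operators with eigenvalue lists $\lambda$ and $p$. There is a contraction $L$ with $E(L^*AL)=B$ if and only if $p\prec_w\lambda$.*

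### Previous results

The matrix case is due to Schur [S] and Horn [H]. Infinite-dimensional versions go back to Markus [M] and to Gohberg and Markus [GM], who treated self-adjoint trace-class operators up to the number of zeros on the diagonal; see the survey [LW2]. Kaftal and Weiss [KW] removed the summability assumption from Theorem 1. For the finer problem in which the dimension of the kernel is also prescribed, and for compact operators that are not positive, see [KW, LW1, BJ1, BJ3]. We do not treat those problems.

The difficulty in Theorem 1 is the existence of an operator with the given diagonal. The methods known to me are the following.

1. **Reduction to matrices** [AK]. Horn's theorem is proved by a chain of $2\times2$ moves. An inductive lemma lowers each truncation of $\lambda$ until Horn's theorem applies. The resulting partial isometries have a weak limit point, which is rescaled and then dilated to a unitary.

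2. **Infinite recursion** [M, KW]. One places the next entry of $p$ between two consecutive entries of the current eigenvalue list, produces it by a rotation, and proves that the new list majorizes the rest of $p$. One then analyzes the infinite product of these rotations. In [KW], finitely supported $\lambda$ is handled separately by Horn's theorem. This is the most direct of the known routes. Its finite analogue is the short inductive proof of Chan and Li [ChL]; see also [CaL].

3. **Diagonal-to-diagonal moves** [BJS, BJ1]. This method was developed for more general operators. It combines the finite Schur–Horn theorem on blocks with infinite sequences of $2\times2$ moves.

### What is new

The theorems are known, and the contribution is the proof. In place of a step-by-step construction, we pose an extremal problem all of whose minimizers are solutions. I have not found this argument in the literature.

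Compared with the first route, it needs no Horn theorem, truncation lemma, approximating sequence, rescaling or dilation. Compared with the second and third, it has no recursion, no invariant to maintain, no modified eigenvalue lists and no infinite product. The eigenvalues of $A$ enter the existence argument only once, to show that a set is nonempty. Finite rank, infinite rank and zero diagonal entries are treated together. Unlike the recursion, the argument is not constructive.

Several ingredients are borrowed. The use of contractions and their weak compactness, and the trace comparison in Section 3, come from [AK]. Transferring mass between two diagonal entries by a rotation is classical. Replacing an iteration of rotations by an extremal choice is in the spirit of Wilf's proof of the spectral theorem [W].

Besides the spectral theorem for compact operators and the basic properties of the trace, we use three textbook facts.

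- The unit ball of $\mathcal B(H)$ is compact in the weak operator topology.
- A compact operator is weak-to-norm continuous on bounded sets.
- $T^*T$ and $TT^*$ have the same nonzero eigenvalues, with the same multiplicities.

## 2. Proof of Theorem 2

Choose distinct vectors $e_1,e_2,\dots$ of the fixed basis such that $Be_k=p_ke_k$ and $B$ vanishes on the remaining basis vectors, if there are any. For a contraction $L$ put
$$d_k(L)=\langle L^*ALe_k,e_k\rangle=\|A^{1/2}Le_k\|^2\le\|A\|.$$
Since $A^{1/2}$ is compact, each $d_k$ is weak-operator continuous on the unit ball, and $d_k(L)\to0$ as $k\to\infty$ for each $L$.

**Sufficiency.** Assume $p\prec_w\lambda$. Let $K$ be the set of contractions $L$ that vanish on the remaining basis vectors and satisfy
$$d_1(L)+\dots+d_n(L)\ \ge\ p_1+\dots+p_n\qquad\text{for all }n\ge1. \tag{1}$$
This set is weak-operator closed, hence compact. It is nonempty: take $Le_k=\xi_k$, where the $\xi_k$ are orthonormal and $A\xi_k=\lambda_k\xi_k$. The function
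$$\Phi(L)=\sum_{k\ge1}2^{-k}d_k(L)$$
is continuous on $K$ by uniform convergence. Let $L\in K$ minimize it, and write $d_k=d_k(L)$. We claim that $d_k=p_k$ for all $k$, which means that $E(L^*AL)=B$.

Suppose not, and let $j$ be the first index with $d_j\ne p_j$. By (1), $d_j>p_j\ge0$. Since $d_k\to0$, there is a first $m\ge j$ with $d_{m+1}<d_m$. Then
$$d_k\ge d_j>p_j\ge p_k\qquad(j\le k\le m),$$
so inequality (1) is strict for $n=m$.

Let $U_\theta$ be the rotation
$$e_m\mapsto\cos\theta\,e_m+\sin\theta\,e_{m+1},\qquad e_{m+1}\mapsto-\sin\theta\,e_m+\cos\theta\,e_{m+1},$$
which fixes all other basis vectors. Replacing $L$ by $LU_\theta$ changes only $d_m$ and $d_{m+1}$, and it preserves their sum. Among the partial sums in (1), it therefore changes only the $m$-th.

As $\theta$ goes from $0$ to $\pi/2$, the number $d_m(LU_\theta)$ moves continuously from $d_m$ to $d_{m+1}<d_m$. So we can choose $\theta$ with $d_m(LU_\theta)=d_m-\varepsilon$, where $\varepsilon>0$ is small enough that (1) still holds for $n=m$. Then $LU_\theta\in K$ and
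$$\Phi(LU_\theta)=\Phi(L)-2^{-m}\varepsilon+2^{-m-1}\varepsilon<\Phi(L),$$
a contradiction.

**Necessity.** This is the standard Ky Fan estimate. Suppose $E(L^*AL)=B$ for a contraction $L$, and fix $n$. The finite-rank positive operator $C=(A-\lambda_nI)_+$ satisfies $A\le\lambda_nI+C$ and $\operatorname{tr}C=\sum_{k\le n}(\lambda_k-\lambda_n)$. Hence
$$\sum_{k\le n}p_k=\sum_{k\le n}\langle ALe_k,Le_k\rangle\le n\lambda_n+\operatorname{tr}(L^*CL)\le n\lambda_n+\operatorname{tr}C=\sum_{k\le n}\lambda_k.\qquad\blacksquare$$

## 3. Proof of Theorem 1

If $A\in\mathcal O_\lambda$, then $B=E(A)$ is positive and has the same finite trace as $A$. Theorem 2 with $L=I$ gives $p\prec_w\lambda$.

Conversely, let $B$ satisfy the stated conditions. Pick any $A\in\mathcal O_\lambda$, take $L$ from Theorem 2, and put $T=A^{1/2}L$. Then $E(T^*T)=B$. The operator
$$A-TT^*=A^{1/2}(I-LL^*)A^{1/2}$$
is positive, and its trace is $\operatorname{tr}A-\operatorname{tr}T^*T=\operatorname{tr}A-\operatorname{tr}B=0$. Thus $TT^*=A$, and so $T^*T\in\mathcal O_\lambda$. $\blacksquare$

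This completes the proof of the main theorem. It works unchanged over the real scalars.

Horn's theorem for $n\times n$ matrices is a consequence. Add a constant to make both finite lists positive, extend them by zeros, and apply Theorem 1. A zero diagonal entry of a positive operator forces its row and column to vanish, so the resulting operator is an $n\times n$ matrix bordered by zeros. Now subtract the constant from that matrix.

## 4. Supplement: infinite trace

Summability was used only to show that the defect $A-TT^*$ vanishes. When the trace is infinite, the defect can be absorbed instead.

**Theorem 3** ([KW, Proposition 6.4]). *Let $\lambda_1\ge\lambda_2\ge\dots$ tend to $0$, with $\sum_k\lambda_k=\infty$. Then $E(\mathcal O_\lambda)$ consists exactly of the positive compact operators $B\in\mathcal A$ whose eigenvalue list $p$ satisfies $p\prec_w\lambda$ and $\sum_kp_k=\infty$.*

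Kaftal and Weiss prove this by splitting $p$ and $\lambda$ into pairs of subsequences that satisfy a stronger form of majorization. The proof below is a "Hilbert's hotel" shift and makes no use of majorization beyond Theorem 2.

Write $vv^*$ for the operator $x\mapsto\langle x,v\rangle v$. Sums of positive operators are understood as sums of their quadratic forms, so they may be regrouped freely. Fix a nonnegative sequence $p_k\to0$, and call $N\subseteq\mathbb N$ *large* if $\sum_{k\in N}p_k=\infty$.

Every large set splits into infinitely many large sets. To see this, cut it into finite blocks, each with sum at least $1$, and give infinitely many blocks to each part.

**Lemma.** *If $N$ is large and $R$ is positive and compact, there are a set $F\subseteq N$ and vectors $w_k$, $k\in F$, such that $\|w_k\|^2=p_k$ and $\sum_{k\in F}w_kw_k^*=R$.*

*Proof.* We first recall the classical fact that each $r\ge0$ is the sum of the $p_k$ over some subset of any given large set. Run through the set in order, accepting an index whenever the accepted total stays at most $r$. Let $s\le r$ be the final total. Infinitely many indices $k$ are rejected, and each of them has $p_k>r-s$. Since $p_k\to0$, we get $s=r$.

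Now write $R=\sum_jr_ju_ju_j^*$ with unit vectors $u_j$ and $r_j\ge0$. By splitting $N$ into large sets, find disjoint sets $G_j\subseteq N$ with $\sum_{k\in G_j}p_k=r_j$. Put $F=\bigcup_jG_j$ and $w_k=\sqrt{p_k}\,u_j$ for $k\in G_j$. $\blacksquare$

*Proof of Theorem 3.* If $A\in\mathcal O_\lambda$, its diagonal entries tend to zero and sum to $\operatorname{tr}A=\infty$. Theorem 2 gives $p\prec_w\lambda$.

Conversely, let $B$ satisfy the conditions and pick $A\in\mathcal O_\lambda$. With $e_k$ and $L$ as in Section 2, put $v_k=A^{1/2}Le_k$. Then $\|v_k\|^2=p_k$, and
$$R_0=A-\sum_kv_kv_k^*=A^{1/2}(I-LL^*)A^{1/2}$$
is positive and compact.

Split $\mathbb N$ into large sets $N_1,N_2,\dots$. For $i=1,2,\dots$ in turn, use the Lemma to choose $F_i\subseteq N_i$ and vectors $w_k$, $k\in F_i$, with $\|w_k\|^2=p_k$ and
$$\sum_{k\in F_i}w_kw_k^*=R_{i-1},\qquad\text{and then define}\qquad R_i=\sum_{k\in F_i}v_kv_k^* .$$
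Each $R_i$ is compact because $0\le R_i\le A$, so the process continues. For $k$ outside $F=\bigcup_iF_i$ put $w_k=v_k$. Then
$$\sum_kw_kw_k^*=\sum_{k\notin F}v_kv_k^*+R_0+\sum_{i\ge1}R_i=R_0+\sum_kv_kv_k^*=A .$$

Hence $Sx=\sum_k\langle x,w_k\rangle e_k$ defines a bounded operator with $S^*S=A$, and so $SS^*\in\mathcal O_\lambda$. Since $S^*e_k=w_k$ and $S^*$ vanishes on the remaining basis vectors, $E(SS^*)=B$. $\blacksquare$
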